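\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\charf}{\mathbf{1}}
\newcommand{\ciso}{c_{\mathrm{iso}}}
\newcommand{\chif}{\chi^{\mathrm{f}}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\not\leftrightarrow}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}

\title[The truncated one-arm for all $\beta>\beta_c$]{Long-range percolation on transitive graphs: truncated one-arm asymptotics in the whole supercritical phase}
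\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study long-range percolation on a transitive graph of polynomial growth of dimension $d$, with a kernel $J$ of order $d_G(x,y)^{-d\alpha}$, $\alpha>1$. For every $\beta>\beta_c$ we find the asymptotics, including the leading constant, of the probability that the cluster of the origin is finite and has radius greater than $r$. The one exception is $(d,\alpha)=(1,2)$, where the formula holds for large $\beta$ but can fail for smaller supercritical $\beta$. We also give matching upper and lower bounds on the volume tail of finite clusters for every $\beta>\beta_c$, with no hypothesis on the volume of spheres. The upper bounds come from a supercritical sharpness theorem for integrable kernels on arbitrary transitive graphs.
\end{abstract}

\maketitle

{\footnotesize\hspace{1em} MSC2020 Class: 82B43, 60K35, 20F65.}

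\section{Introduction}
Let $G=(V,E)$ be an infinite, connected, locally finite transitive graph, with origin $o$ and graph metric $d_G$. The ball of radius $r$ around $x$ is $B(x,r)$, and $B(r)=B(o,r)$. A \textbf{kernel} is a symmetric function $J:V\times V\to[0,\infty)$ that vanishes on the diagonal. We call $J$ \textbf{admissible} if it is
\begin{itemize}
\item \textbf{transitive}: invariant under a group of automorphisms of $G$ that acts transitively on $V$;
\item \textbf{integrable}: $\|J\|=\sum_y J(o,y)<\infty$;
\item \textbf{irreducible}: the pairs with $J(x,y)>0$ form a connected graph on $V$.
\end{itemize}
In \textbf{long-range percolation} with parameter $\beta\ge0$, the pairs $\{x,y\}$ are independently open with probabilities $1-e^{-\beta J(x,y)}$. We denote the law by $\P_\beta$ and the open cluster of $o$ by $K$, and we put
\[
\theta(\beta)=\P_\beta(\#K=\infty),\qquad \chif(\beta)=\E_\beta\big[\#K\,\charf(\#K<\infty)\big],\qquad \beta_c=\inf\{\beta:\theta(\beta)>0\}.
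\]

Our main case is that of a graph of \textbf{polynomial growth}. By the structure theory of such graphs \cite{Gro81,Tro85}, there are an integer $d\geq1$ and constants $c_G,C_G>0$ with
\begin{equation}\label{eq:growth}
c_Gr^d\le\#B(r)\le C_Gr^d\qquad(r\ge1).
\end{equation}
On such a graph, $J(x,y)=\Theta(d_G(x,y)^{-d\alpha})$ means that for some $c_J,C_J>0$ and some integer $R_J\ge1$,
\begin{equation}\label{eq:kernel}
c_Jd_G(x,y)^{-d\alpha}\le J(x,y)\le C_Jd_G(x,y)^{-d\alpha}\qquad\text{whenever } d_G(x,y)\ge R_J .
\end{equation}
A transitive kernel of this form with $\alpha>1$ is admissible, and its \textbf{tail}
\[
T(r)=\sum_{y\notin B(r)}J(o,y)
\]
is of order $r^{d(1-\alpha)}$ (Lemma \ref{lem:tail}). There is a supercritical phase unless $d=1$ and $\alpha>2$ \cite{Sch83,NS86}.

We are interested in the \textbf{truncated one-arm} event $\{o\conn B(r)^c,\ \#K<\infty\}$. Moreno Alonso and Komj\'athy \cite[Theorem 1.2]{MK26a} proved that its probability is of order $r^{d(1-\alpha)}$ when $d\ge2$ and $\beta$ is sufficiently large, and they left the rest of the supercritical phase open. In this paper we treat every $\beta>\beta_c$, and we replace the order of magnitude by an asymptotic formula.

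\subsection{Main results}
We write $f(r)\sim g(r)$ if $f(r)/g(r)\to1$.

\begin{theorem}[Truncated one-arm]\label{thm:arm}
Let $G$ be a transitive graph of polynomial growth with $d\ge1$, and let $J$ be a transitive kernel with $J(x,y)=\Theta(d_G(x,y)^{-d\alpha})$, $\alpha>1$. Suppose that $d\ge2$ or $\alpha<2$. Then for every $\beta>\beta_c$, as $r\to\infty$,
\begin{equation}\label{eq:main}
\P_\beta\big(o\conn B(r)^c,\ \#K<\infty\big)\sim\beta\,\big(1-\theta(\beta)\big)\,\chif(\beta)\,T(r),
\end{equation}
and $0<(1-\theta(\beta))\chif(\beta)<\infty$. In particular the probability is of order $r^{d(1-\alpha)}$. If $d=1$ and $\alpha=2$, the same holds for all sufficiently large $\beta$.
\end{theorem}

The restriction on $\beta$ in the last sentence cannot be removed, see Proposition \ref{prop:exception}. To prove Theorem \ref{thm:arm} we need to know that large finite clusters are rare, and the next result determines how rare they are. For $k\ge1$ let
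\begin{equation}\label{eq:phi}
\phi(k)=\begin{cases}
k^{2-\alpha}&\text{if }\alpha<1+1/d,\\
k^{(d-1)/d}\log(2k)&\text{if }\alpha=1+1/d,\\
k^{(d-1)/d}&\text{if }\alpha>1+1/d.
\end{cases}
\end{equation}

\begin{theorem}[Cluster-size decay]\label{thm:size}
Let $G$ be a transitive graph of polynomial growth with $d\ge1$, and let $J$ be a transitive kernel with $J(x,y)=\Theta(d_G(x,y)^{-d\alpha})$, $\alpha>1$. Let $\beta\ge\beta_*>\beta_c$. Then there exist $c=c(\beta_*,G,J)>0$ and $C=C(\beta,G,J)<\infty$ such that for all $k\ge1$
\begin{equation}\label{eq:size}
e^{-C\phi(k)}\le\P_\beta(k\le\#K<\infty)\le e^{-c\beta\phi(k)}.
\end{equation}
Moreover, $\P_\beta(S\nconn\infty)\le e^{-c\beta\phi(\#S)}$ for every finite non-empty $S\subset V$.
\end{theorem}

The upper bounds are instances of a theorem that makes no assumption on the growth of $G$ or the decay of $J$. Write $J(A,A')=\sum_{x\in A}\sum_{y\in A'}J(x,y)$. For a finite set $S$ and for $k\geq1$, define
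\[
\Phi(S)=\inf\{J(W,W^c):S\subseteq W,\ \#W<\infty\},\qquad
\Phi(k)=\inf\{J(W,W^c):k\le\#W<\infty\}.
\]

\begin{theorem}[Supercritical sharpness]\label{thm:sharp}
Let $G$ be a transitive graph, let $J$ be an admissible kernel, and let $\beta_*>\beta_c$. Then there exists $c=c(\beta_*,G,J)>0$ such that for all $\beta\ge\beta_*$, all $k\ge1$ and all finite non-empty $S\subset V$,
\[
\P_\beta(k\le\#K<\infty)\le e^{-c\beta\Phi(k)}
\qquad\text{and}\qquad
e^{-\beta\Phi(S)}\le\P_\beta(S\nconn\infty)\le e^{-c\beta\Phi(S)}.
\]
\end{theorem}

This lets us carry \eqref{eq:main} beyond polynomial growth. We say that $J$ has a \textbf{regular tail} if $T(r)>0$ for all $r$ and
\begin{equation}\label{eq:regular}
\lim_{\epsilon\downarrow0}\ \liminf_{r\to\infty}\ \frac{T((1+\epsilon)r)}{T(r)}=1.
\end{equation}
For example, this holds whenever $T$ is regularly varying.

\begin{theorem}\label{thm:general}
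Let $G$ be a transitive graph with $\inf_{r\ge1}\#B(r)/r^2>0$, and let $J$ be an admissible kernel with a regular tail. Then $\chif(\beta)<\infty$ and \eqref{eq:main} holds for every $\beta>\beta_c$.
\end{theorem}

\subsection{Discussion}
\subsubsection{Comparison with earlier bounds}
For $\alpha\in(1,2)$ and all $\beta>\beta_c$, Moreno Alonso and Komj\'athy \cite{MK26b} bound the volume tail by $\exp(-ck^{2-\alpha})$. With \cite[Theorem 1.8]{MK26a}, this determines the truncated one-arm probability in that range up to a polylogarithmic factor. Theorem \ref{thm:arm} removes this factor, covers $\alpha\ge2$, and identifies the constant. To our knowledge the constant is new even on $\Z^d$ with $\beta$ large.

The upper bound in \eqref{eq:size} was known for $\alpha<1+1/d$ by \cite{MK26b}. For $\alpha>1+1/d$ it was known for large $\beta$, by \cite{JKM24} on $\Z^d$ and by \cite[Theorem 1.3]{MK26a} in general. Theorem \ref{thm:size} extends it to all $\beta>\beta_c$, and gives the logarithmic correction at $\alpha=1+1/d$. The lower bound of \cite[Theorem 1.4]{MK26a} requires large $\beta$, and it has the right exponent only if spheres of radius $r$ have volume $O(r^{d-1})$, which is conjectural \cite{BL13}. Our lower bound needs neither assumption. Our bound on $\P_\beta(S\nconn\infty)$ removes from \cite[Theorem 1.7]{MK26a} the assumptions that $\beta$ is large and that $S$ is connected.

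\subsubsection{Related results}
For nearest-neighbour percolation, supercritical sharpness was proved on graphs of polynomial growth by Contreras, Martineau and Tassion \cite{CMT24}, and on all transitive graphs by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST26}. Theorem \ref{thm:sharp} is the long-range counterpart of the volume bound in \cite{DERST26}, and our proof is built on theirs.

Another route to the supercritical phase is to truncate the kernel to a finite range. Truncation results are available on $\Z^d$ \cite{Bau23} and for $\alpha<2$ \cite{MK26b}; see also \cite{ARPS26} for exponentially decaying kernels on $\Z^2$. We do not truncate, which is what allows us to retain the full weight $J(W,W^c)$ of a cut. Below $\beta_c$, asymptotics governed by a single long edge are known for the two-point function on $\Z^d$, see Aoun \cite{Aou21} and the references there.

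\subsection{About the proofs}
\subsubsection{The truncated one-arm from cluster-size decay}
As in \cite{MK26a}, we first discard large finite clusters, and observe that a small cluster of large radius contains a long edge. In place of the block decomposition of \cite{MK26a}, we then show that a second long edge is negligible. What remains is two small, distant clusters joined by one edge, and their probability can be computed exactly. The factor $\chif$ counts the possible starting points of the edge, and $1-\theta$ is the probability that it lands in a finite cluster.

\subsubsection{Outline of the cluster-size bounds}
We take from \cite{DERST26} the plan of growing the infinite cluster from the outside, so that it gains one contact with a given set $S$ at each step with probability $1-\epsilon$. We also take from there the use of seeds and of the square-root trick. In \cite{DERST26} each step starts from a ball that is likely to connect both to $S$ and to the explored region, and the supply of such balls is measured by vertex cutsets. This does not detect the weight carried by long edges.

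We make two changes. First, we start each step from an \emph{edge}, of any length, with a seed at each end. We look for it in a fresh layer of sprinkling of intensity of order $J/\Phi(S)$. Such a layer is dense enough to cross any given cut around $S$, and we can afford order $\Phi(S)$ of them. Second, since a pair may have arbitrarily small weight, we count open edges to $S$ and convert this count to weight only at the end. The passage from many contacts to the volume tail is a sprinkling argument of Hutchcroft \cite{Hut23}, in the form used in \cite{DERST26}.

For the lower bound we adapt a chaining argument of Easo, Severo and Tassion \cite{EST24}, and we avoid sphere volumes by averaging over the radius of a ball.

\subsection{Organisation}
Section \ref{sec:prelim} contains the deterministic estimates. Section \ref{sec:lower} proves the lower bound in Theorem \ref{thm:size}. Section \ref{sec:arm} deduces Theorems \ref{thm:arm} and \ref{thm:general} from the volume bounds and discusses the case $(d,\alpha)=(1,2)$. Section \ref{sec:upper}, which does not use Sections \ref{sec:lower} and \ref{sec:arm}, proves Theorem \ref{thm:sharp} and completes the proof of Theorem \ref{thm:size}.

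\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $K(x)$ for the cluster of $x$, $K(S)=\bigcup_{x\in S}K(x)$, and $x\conn_Ay$ if there is an open path from $x$ to $y$ with all its vertices in $A$. The \textbf{length} of a pair is the $d_G$-distance between its endpoints. For each $x\in V$ we fix a $J$-preserving automorphism $\gamma_x$ of $G$ with $\gamma_xo=x$. Constants $c,C>0$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. In this section they depend only on $G$ and $J$. We refer to the hypotheses on $G$ and $J$ in Theorem \ref{thm:size} as the \textbf{polynomial setting}.

\subsection{Kernel bounds}
The annulus estimate in the proof of (ii) below is due to Colding and Minicozzi \cite{CM98} and Tessera \cite{Tes07}. We include its short proof.

\begin{lemma}\label{lem:tail}
In the polynomial setting the following hold.
\begin{enumerate}
\item[(i)] $T(r)\asymp(1+r)^{d(1-\alpha)}$ for $r\ge0$.
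\item[(ii)] $J$ has a regular tail.
\item[(iii)] There exists $j>0$ such that, for every integer $r\ge2R_J+2$, the pairs in $B(r)$ with $J(x,y)\ge j$ form a connected graph on $B(r)$.
\end{enumerate}
In particular, $J$ is admissible.
\end{lemma}

\begin{proof}
(i) It is enough to consider $r\ge R_J$. Then
\[
T(r)\le\sum_{i\ge0}C_J(2^ir)^{-d\alpha}\#B(2^{i+1}r)\le Cr^{d(1-\alpha)}.
\]
If $M$ satisfies $c_GM^d\ge2C_G$, then $B(Mr)\setminus B(r)$ has at least $C_Gr^d$ vertices, which gives the lower bound.

(ii) For integers $1\le s\le n$ let $v(s)=\#(B(n)\setminus B(n-s))$. Suppose that $3s\le n$. Given $x\in B(n)\setminus B(n-s)$, let $x'$ be the vertex at distance $n-2s$ from $o$ on a geodesic from $o$ to $x$. The ball $B(x',s-1)$ lies both in $B(n-s)\setminus B(n-3s)$ and in $B(x,3s)$. Double counting gives
\[
v(s)\,\#B(s-1)\le\big(v(3s)-v(s)\big)\,\#B(3s),
\]
so $v(3s)\ge(1+c)v(s)$ by \eqref{eq:growth}. Iterating, $v(s)\le C(s/n)^\delta\#B(n)$ for some $\delta>0$. Hence for $\epsilon\in(0,1)$ and $r\ge\max(R_J,1/\epsilon)$,
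\[
T(r)-T((1+\epsilon)r)\le C_Jr^{-d\alpha}\,\#\big(B((1+\epsilon)r)\setminus B(r)\big)\le C\epsilon^\delta r^{d(1-\alpha)}\le C\epsilon^\delta T(r).
\]

(iii) Let $x,y\in B(r)$ be neighbours in $G$. The ball $B(r)$ is connected in $G$ and contains a vertex at distance at least $r/2$ from $x$. It therefore contains a vertex $z$ with $d_G(x,z)=R_J+1$. Both $J(x,z)$ and $J(z,y)$ are at least $j=c_J(R_J+2)^{-d\alpha}$.
\end{proof}

\subsection{Isoperimetric inequality for the kernel}
We use the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CS93}, in its version for transitive graphs \cite[Proposition 5.1]{TT20}. If $G$ is transitive and $\#B(r)\ge c_Gr^d$ for all $r\ge1$, then there exists $\ciso>0$ such that the edge boundary in $G$ of every finite non-empty $A\subset V$ satisfies
\begin{equation}\label{eq:iso}
\#\partial_EA\ge\ciso(\#A)^{(d-1)/d}.
\end{equation}
For an integer $\rho\geq1$, let $N(A,\rho)$ be the number of pairs $(x,y)\in A\times A^c$ with $d_G(x,y)\le\rho$. Thus $N(A,1)=\#\partial_EA$.

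\begin{lemma}\label{lem:short}
Let $G$ be transitive and let $J$ be admissible. For each $\rho$ there exists $C_\rho$ such that $N(A,\rho)\le C_\rho J(A,A^c)$ for all finite $A\subset V$.
\end{lemma}

\begin{proof}
For each $z\in B(\rho)$ fix a path from $o$ to $z$ whose steps have positive $J$. Choose $R$ and $j>0$ so that these paths lie in $B(R)$ and all their steps have $J\ge j$. If $(x,y)$ is counted by $N(A,\rho)$, the image under $\gamma_x$ of the path to $\gamma_x^{-1}y$ has a step $(u,v)\in A\times A^c$. Since $x\in B(u,R)$ and $y\in B(x,\rho)$, a given $(u,v)$ arises at most $\#B(R)\#B(\rho)$ times. We can take $C_\rho=\#B(R)\#B(\rho)/j$.
\end{proof}

The next two statements show that $\Phi\asymp\phi$ in the polynomial setting. Both use the elementary estimate
\begin{equation}\label{eq:phisum}
\phi(k)\asymp k^{(d-1)/d}\sum_{1\le i\le k^{1/d}}i^{d(1-\alpha)}\asymp k^{(d-1)/d}\sum_{i\ge0:\,2^i\le k^{1/d}}2^{i(d+1-d\alpha)}.
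\end{equation}

\begin{proposition}\label{prop:iso}
In the polynomial setting, $\Phi(k)\ge c\phi(k)$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $\#A=n\ge1$. Since $\phi$ is non-decreasing, it suffices to show that $J(A,A^c)\ge c\phi(n)$. We first claim that
\begin{equation}\label{eq:pairs}
N(A,\rho)\ge c\rho^{d+1}n^{(d-1)/d}\qquad\text{for all integers }1\le\rho\le n^{1/d}.
\end{equation}
Let $w(x,y)=\max(\rho-d_G(x,y),0)$. The sum $Z=\sum_yw(x,y)$ does not depend on $x$, and $Z\ge c\rho^{d+1}$. Consider the finitely supported function
\[
f(x)=Z^{-1}\sum_{y\in A}w(x,y)\in[0,1].
\]

Suppose first that $f<1/2$ on at least half of $A$. At each such vertex $x$ we have $Z/2\le\sum_{y\notin A}w(x,y)\le\rho\,\#(B(x,\rho)\setminus A)$. Hence $N(A,\rho)\ge nZ/(4\rho)\ge cn\rho^d$, which implies \eqref{eq:pairs} because $\rho\le n^{1/d}$.

Otherwise $f\ge1/2$ on at least $n/2$ vertices, and \eqref{eq:iso} gives
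\[
\sum_{\{x,x'\}\in E}|f(x)-f(x')|=\int_0^1\#\partial_E\{f>s\}\,\mathrm{d}s\ge\frac{\ciso}{2}\Big(\frac n2\Big)^{(d-1)/d}.
\]
For neighbours $x,x'$, the function $w(x,\cdot)-w(x',\cdot)$ has sum zero, is bounded by $1$ in absolute value, and is supported in $B(x,\rho)$. Therefore
\[
Z\,|f(x)-f(x')|=\Big|\sum_y\big(w(x,y)-w(x',y)\big)\big(\charf_A(y)-\charf_A(x)\big)\Big|\le\sum_{y\in B(x,\rho)}|\charf_A(y)-\charf_A(x)|.
\]
The right-hand side sums over $x$ to $2N(A,\rho)$. As $G$ has bounded degree, we obtain $N(A,\rho)\ge cZn^{(d-1)/d}$, and \eqref{eq:pairs} follows.

Now sum over dyadic scales. By \eqref{eq:kernel}, and by Lemma \ref{lem:short} for the pairs of length less than $R_J$,
\[
\sum_{i\ge0}2^{-id\alpha}N(A,2^i)\le C\sum_{x\in A}\sum_{y\notin A}d_G(x,y)^{-d\alpha}\le CJ(A,A^c).
\]
By \eqref{eq:pairs} and \eqref{eq:phisum}, the left-hand side is at least $c\phi(n)$.
\end{proof}

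\begin{lemma}[A good radius]\label{lem:radius}
In the polynomial setting, for every integer $R\ge1$ there is an integer $r\in[R,2R)$ with $J(B(r),B(r)^c)\le C\phi(R^d)$.
\end{lemma}

\begin{proof}
For given $x$ and $y$, at most $\min(d_G(x,y),R)$ integers $r\in[R,2R)$ satisfy $x\in B(r)$ and $y\notin B(r)$. Thus
\[
\frac1R\sum_{r=R}^{2R-1}J(B(r),B(r)^c)\le\frac{\#B(2R)}R\sum_yJ(o,y)\min(d_G(o,y),R)=\frac{\#B(2R)}R\sum_{i=0}^{R-1}T(i).
\]
By Lemma \ref{lem:tail}(i) and \eqref{eq:phisum}, this is at most $C\phi(R^d)$.
\end{proof}

\section{Cluster-size decay: lower bound}\label{sec:lower}
We show that a positive fraction of a set $A$ can be joined to $o$ at a cost comparable to that of isolating $A$. The construction of the points $x_i$ below is the one of \cite{EST24}.

\begin{proposition}\label{prop:chain}
Let $J$ be admissible, let $\theta=\theta(\beta)>0$, and let $j>0$. Then there exists $C=C(\beta,\theta,j)$ with the following property. If $A\ni o$ is finite and the pairs in $A$ with $J\ge j$ form a connected graph on $A$, then
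\[
\P_\beta\big(\theta\#A/4\le\#K<\infty\big)\ge\tfrac\theta4\exp\big(-CJ(A,A^c)\big).
\]
\end{proposition}

\begin{proof}
Let $p=1-e^{-\beta j}$ and $x_1=o$. Given $X_i=\{x_1,\dots,x_i\}$, let
\[
Y_i=\{v\in A:\P_\beta(v\conn_AX_i)\ge\theta/2\}\supseteq X_i.
\]
If $Y_i\ne A$, choose $x_{i+1}\in A\setminus Y_i$ with $J(x_{i+1},y)\ge j$ for some $y\in Y_i$. By the Harris inequality,
\begin{equation}\label{eq:chain}
p\theta/2\le\P_\beta(x_{i+1}\conn_AX_i)<\theta/2 .
\end{equation}
The construction stops at some $n$ with $Y_n=A$.

For $2\le i\le n$, the event that $x_i\conn\infty$ but $x_i\nconn_AX_{i-1}$ has probability at least $\theta/2$. The points $x_i$ for which it occurs lie in distinct clusters of the configuration restricted to $A$, and each of these clusters has an open edge to $A^c$. Taking expectations,
\[
(n-1)\theta/2\le\beta J(A,A^c).
\]

By \eqref{eq:chain} and the Harris inequality, all of $X_n$ is connected inside $A$ with probability at least $(p\theta/2)^{n-1}$. The number of $v\in A$ with $v\conn_AX_n$ is at most $\#A$ and has mean at least $\theta\#A/2$, so it is at least $\theta\#A/4$ with probability at least $\theta/4$. These two events are increasing and depend only on pairs inside $A$. Independently of them, all pairs between $A$ and $A^c$ are closed with probability $e^{-\beta J(A,A^c)}$. The claim follows with $C=\beta+(2\beta/\theta)\log(2/(p\theta))$.
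\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:size}]
Let $R$ be the least integer with $R\ge2R_J+2$ and $\theta(\beta)c_GR^d\ge4k$. Then $R^d\le Ck$, and so $\phi(R^d)\le C\phi(k)$, where now $C$ depends also on $\beta$. Take $r$ from Lemma \ref{lem:radius}. By Lemma \ref{lem:tail}(iii) we may apply Proposition \ref{prop:chain} to $A=B(r)$. Since $\phi(k)\geq\log2$, the prefactor $\theta/4$ can be absorbed into the exponent.
\end{proof}

\section{Asymptotics of the one-arm event}\label{sec:arm}
\subsection{A single long edge}
A polynomial bound on the volume tail is enough to give \eqref{eq:main}.

\begin{proposition}\label{prop:jump}
Let $G$ be a transitive graph and let $J$ be an admissible kernel with a regular tail. Then there exists $m=m(G,J)>1$ such that \eqref{eq:main} holds for every $\beta>0$ for which $\P_\beta(k\le\#K<\infty)=O(k^{-m})$.
\end{proposition}

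\begin{proof}
Since $T$ is positive and non-increasing, \eqref{eq:regular} has two consequences. The first is that $T(r+o(r))\sim T(r)$. The second is that, for some $\epsilon>0$ and $M\geq2$, we have $T(r)\le MT((1+\epsilon)r)$ for all $r\ge0$. Iterating this gives $p>0$ such that
\begin{equation}\label{eq:potter}
T(r/u)\le Mu^pT(r)\qquad(r\ge0,\ u\ge1).
\end{equation}
Let $m=4p+4$, and for large $r$ put
\[
k=T(r)^{-1/(4p+3)},\qquad s=r/k,\qquad\ell=r/k^2.
\]
Then $k\to\infty$, and $k\le Cr^{1/4}$ because $T(r)\ge cr^{-p}$ by \eqref{eq:potter}. Hence $s\to\infty$ and $s=o(r)$. We assume that $r$ is so large that $8s\le r$. Call an edge \textbf{long} if its length exceeds $\ell$.

\emph{Two negligible events.} By hypothesis,
\begin{equation}\label{eq:big}
\P_\beta(k<\#K<\infty)=O(k^{-m})=o(T(r)).
\end{equation}
Explore $K$ from $o$ one vertex at a time, revealing at each turn the unrevealed pairs at the current vertex, for at most $\lfloor k\rfloor$ turns. Given the past, the number of long open edges found in one turn is stochastically dominated by a Poisson variable of mean $\beta T(\ell)$. If $\#K\le k$, all open edges of $K$ are found. By \eqref{eq:potter},
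\begin{equation}\label{eq:two}
\begin{split}
\P_\beta(\#K\le k,\ K\text{ has at least two long open edges})&\le(\beta kT(\ell))^2\\
&\le C\beta^2k^{4p+2}T(r)^2=o(T(r)).
\end{split}
\end{equation}

\emph{The main term.} Let $\CC_y$ be the family of vertex sets that contain $y$, have at most $k$ elements, and have $d_G$-diameter at most $s$. Fix $u\ge r-2s$, and consider the quadruples $(A,x,y,A')$ with
\begin{equation}\label{eq:quad}
A\in\CC_o,\qquad x\in A,\qquad d_G(x,y)>u,\qquad A'\in\CC_y.
\end{equation}
For such a quadruple, $d_G(A,A')>r-4s\ge r/2$. So $A$ and $A'$ are disjoint, and
\begin{equation}\label{eq:weak}
J(x,y)\le J(A,A')\le kT(r/2)=o(1).
\end{equation}
Let $\EE(A,x,y,A')$ be the event that $\{x,y\}$ is open and that, after closing it, $K(o)=A$ and $K(y)=A'$. The events $\{K(o)=A\}$ and $\{K(y)=A'\}$ share only the pairs between $A$ and $A'$, which both require to be closed. Therefore
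\[
\P_\beta(\EE(A,x,y,A'))=\big(e^{\beta J(x,y)}-1\big)\,e^{\beta J(A,A')}\,\P_\beta(K(o)=A)\,\P_\beta(K(y)=A').
\]
Let $\Sigma(u)$ be the sum of these probabilities over \eqref{eq:quad}. By \eqref{eq:weak}, the product of the first two factors is $(1+o(1))\beta J(x,y)$, uniformly over the quadruples. We sum over $A'$, then $y$, then $x$ and $A$, using transitivity. This gives, uniformly in $u\geq r-2s$,
\begin{equation}\label{eq:sigma}
\begin{split}
\Sigma(u)&=(1+o(1))\,\beta\,\P_\beta(K\in\CC_o)\,T(u)\,\E_\beta\big[\#K\,\charf(K\in\CC_o)\big]\\
&=(1+o(1))\,\beta\,(1-\theta(\beta))\,\chif(\beta)\,T(u).
\end{split}
\end{equation}
The second line holds by dominated convergence, since $k,s\to\infty$ and since $\chif(\beta)<\infty$ as $m>1$.

\emph{Conclusion.} Take first $u=r+s$. On $\EE(A,x,y,A')$ the cluster $K=A\cup A'$ is finite and $y\notin B(r)$. Moreover $\{x,y\}$ is the only open edge of $K$ of length greater than $s$, so the configuration determines the quadruple. These events are thus disjoint subsets of the truncated one-arm event.

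Conversely, suppose that $o\conn B(r)^c$, that $\#K\le k$, and that $K$ has at most one long open edge. A set of at most $k$ vertices connected by edges that are not long has diameter at most $k\ell=s<r$. So $K$ has exactly one long open edge $\{x,y\}$, and closing it splits $K$ into a set $A\in\CC_o$ containing $x$ and a set $A'\in\CC_y$. As $A\subseteq B(s)$, the set $A'$ meets $B(r)^c$, and hence $d_G(x,y)>r-2s$. Together with \eqref{eq:big} and \eqref{eq:two}, this shows that
\[
\Sigma(r+s)\le\P_\beta\big(o\conn B(r)^c,\ \#K<\infty\big)\le\Sigma(r-2s)+o(T(r)).
\]
Both $1-\theta(\beta)$ and $\chif(\beta)$ are at least $\P_\beta(K=\{o\})=e^{-\beta\|J\|}>0$. Now \eqref{eq:main} follows from \eqref{eq:sigma} and $T(r+s)\sim T(r-2s)\sim T(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arm}]
By Lemma \ref{lem:tail}, $J$ is admissible and has a regular tail of order $r^{d(1-\alpha)}$. If $d\ge2$ or $\alpha<2$, then $\phi(k)$ grows at least like a positive power of $k$. Theorem \ref{thm:size} then verifies the hypothesis of Proposition \ref{prop:jump} for every $\beta>\beta_c$. If $(d,\alpha)=(1,2)$, fix $\beta_*>\beta_c$. Theorem \ref{thm:size} bounds the volume tail by $(2k)^{-c\beta}$, which suffices when $\beta\ge\max(\beta_*,m/c)$.
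\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:iso} with $d=2$ and Lemma \ref{lem:short} with $\rho=1$, we have $\Phi(k)\ge c\sqrt k$. Apply Theorem \ref{thm:sharp} and Proposition \ref{prop:jump}.
\end{proof}

\subsection{The case \texorpdfstring{$d=1$, $\alpha=2$}{d=1, alpha=2}}
Here isolating a long interval has only a polynomial cost, and it can be more likely than a single long edge. This phenomenon underlies the intermediate phase of Imbrie and Newman \cite{IN88}. We give a direct argument for the one-arm event.

\begin{proposition}\label{prop:exception}
Let $G=\Z$. Let $J(x,y)=|x-y|^{-2}$ for $|x-y|\ge2$, and $J(x,x+1)=M\geq1$. If $M$ is large enough, then $\beta_c\le5/4$, and for each $\beta\in(5/4,3/2)$ there exists $c>0$ such that for all integers $r\geq1$
\[
\P_\beta\big(o\conn B(r)^c,\ \#K<\infty\big)\ge cr^{2-2\beta}.
\]
In particular, this probability is not $O(T(r))$.
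\end{proposition}

\begin{proof}
Newman and Schulman \cite{NS86} proved the following. If the probabilities $p_n$ of edges of length $n\ge2$ are fixed and $\lim n^2p_n>1$, then there is percolation for $p_1$ close enough to $1$. So $\beta_c\le5/4$ for large $M$.

Let $n=Lr$, for an integer $L\geq2$. The probability of an open edge between $B(r)$ and $B(n)^c$ is at most $\beta(2r+1)T(n-r)\le C/L$. So we can fix $L$ such that, for all $r$, the event $\{o\conn_{B(n)}B(n)\setminus B(r)\}$ has probability at least $\theta(\beta)/2$.

For integers $a,b\in[n,2n]$, let $I_{a,b}$ be the event that no open edge joins $[-a,b]$ to its complement. Let $Z$ be the number of these events that occur. An interval $A$ satisfies $J(A,A^c)\le2\log\#A+C$, so $\E_\beta Z\ge cn^{2-2\beta}$.

The weight between two adjacent intervals of $h$ vertices each is at least $\sum_{i=1}^h1/i\ge\log(1+h)$. With $h=|b-b'|$, the event $I_{a',b'}$ closes all pairs between $(b'-h,b']$ and $(b',b'+h]$, and $I_{a,b}$ does not depend on these pairs. The same holds for a disjoint set of pairs around $-a'$. Hence
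\[
\P_\beta(I_{a',b'}\mid I_{a,b})\le(1+|a-a'|)^{-\beta}(1+|b-b'|)^{-\beta}.
\]
As $\beta>1$, this gives $\E_\beta Z^2\le C\E_\beta Z$, and so $\P_\beta(Z>0)\ge cn^{2-2\beta}$ by the Cauchy--Schwarz inequality. The event $\{Z>0\}$ forces $K$ to be finite and is independent of the pairs inside $B(n)$. The bound follows. Finally, $T(r)\asymp r^{-1}$ and $2-2\beta>-1$.
\end{proof}

\section{Cluster-size decay: upper bound}\label{sec:upper}
In this section $G$ is any transitive graph and $J$ is any admissible kernel. A \textbf{layer} of intensity $\lambda$ is a random multigraph on $V$ in which the pairs $e$ carry independent Poisson numbers of edges, with means $\lambda(e)$. A sum of independent layers is a layer whose intensity is the sum of their intensities. We realise $\P_\beta$ as a layer of intensity $\beta J$, in which a pair is open if it carries at least one edge.

\subsection{Many open edges to the outside}
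Let $S\subseteq\Lambda$ be finite sets. Let $I_\Lambda(S)$ be the set of vertices joined to $\Lambda^c$ by an open path that avoids $S$; it includes $\Lambda^c$ itself. Let $Q_\Lambda(S)$ be the number of edges between $S$ and $I_\Lambda(S)$, counted with multiplicity.

\begin{proposition}\label{prop:contacts}
Let $\beta_1>\beta_c$ and $\epsilon\in(0,1/2]$. Then there exists $c_1>0$ such that for all finite $S\subseteq\Lambda$ and all integers $1\le t\le c_1\Phi(S)$,
\[
\P_{\beta_1}\big(Q_\Lambda(S)\ge t\big)\ge(1-\epsilon)^t.
\]
\end{proposition}

\begin{proof}
\emph{Constants.} Let $\eta=(\beta_1-\beta_c)/4$ and $\beta_0=\beta_c+\eta$, so that $\eta\le\beta_0$ and $\beta_0+3\eta=\beta_1$. By Kolmogorov's zero-one law, an infinite cluster exists $\P_{\beta_0}$-almost surely. Since $J$ is irreducible, we can choose a finite tree $\tau$ containing $o$, with vertices in $V$ and with $J>0$ on its edges, such that
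\begin{equation}\label{eq:seed}
\P_{\beta_0}(\tau\nconn\infty)\le(\epsilon/4)^{2\beta_0/\eta}.
\end{equation}
Let $\tau_v=\gamma_v\tau$. Choose $R$ with $\tau\subseteq B(R)$ and put $b=\#B(R)$. Each pair is an edge of at most $b$ of the trees $\tau_v$. Let
\[
q=\prod_{e\in E(\tau)}\big(1-e^{-\eta J(e)/b}\big)>0,
\]
choose an integer $L$ with $(1-q^2/2)^L\le\epsilon/2$, and set
\[
c_1=\frac1{L(2\|J\|+1/\eta)}.
\]

\emph{Layers.} Fix $S$, $\Lambda$ and $t$. We use the following independent layers:
\begin{itemize}
\item $\omega$, of intensity $\beta_0J$, and $\xi$, of intensity $\eta J$;
\item for each $v\in V$, a layer $\sigma_v$ of intensity $\eta J/b$ on the edges of $\tau_v$ and zero elsewhere;
\item $\zeta_1,\dots,\zeta_{Lt}$, each of intensity $\eta J/(Lt)$.
\end{itemize}
Their sum $\overline\omega$ has intensity at most $\beta_1J$. As $Q_\Lambda(S)$ is increasing, it suffices to prove the bound for $\overline\omega$. Call $v$ a \textbf{seed} if every edge of $\tau_v$ is open in $\sigma_v$. The vertices are seeds independently, each with probability $q$.

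\emph{The exploration.} We perform up to $t$ steps, and stop at the first step that fails. After $i$ successful steps we will have a set $F\supseteq\Lambda^c$ disjoint from $S$, and a finite set $D$. With $U=V\setminus(S\cup F)$, which is finite, they will satisfy the following.
\begin{enumerate}
\item[(a)] Every vertex of $F$ is joined to $\Lambda^c$ by a path of $\overline\omega$ inside $F$.
\item[(b)] The layers other than $(\zeta_j)_{j>Li}$ have in total at least $i$ edges between $S$ and $F$.
\item[(c)] $\#D\le2Li$, and none of the following has been revealed: $\omega$ on the pairs inside $U$; $\xi$ on the pairs meeting $U$; $\sigma_v$ for $v\notin D$; and $\zeta_j$ for $j>Li$.
\end{enumerate}
We start from $F=\Lambda^c$ and $D=\varnothing$. After $t$ successful steps, (a) and (b) give $Q_\Lambda(S)\ge t$. It is therefore enough to construct, for $i<t$, a step $i+1$ that succeeds with conditional probability at least $1-\epsilon$. Below, $\P$ and $\E$ are conditional on everything revealed in the first $i$ steps. By (c), the variables listed there are still independent and have their original laws.

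\emph{Choosing a cut.} For $v\in U$, let $A_v$ be the component of $v$ in the subgraph of $\tau_v$ induced by $U$. Let $K_v$ be the set of vertices joined to $A_v$ by a path of $\omega$ inside $U$. For $X\in\{S,F\}$, let $\HH_v(X)$ be the event that
\[
\text{an edge of $\tau_v$ joins $A_v$ to $X$,\quad or\quad an edge of $\xi$ joins $K_v$ to $X$.}
\]
For $v\notin U$, put $K_v=\varnothing$, and let $\HH_v(X)$ be the sure event if $v\in X$ and the empty event otherwise. We claim that for every $v\in V$
\begin{equation}\label{eq:dichotomy}
\max\big\{\P(\HH_v(S)),\ \P(\HH_v(F))\big\}\ge1-\epsilon/4.
\end{equation}
If $\tau_v\not\subseteq U$, one of the two events is sure. If $\tau_v\subseteq U$, then $A_v$ is all of $\tau_v$, and both events are increasing in $(\omega,\xi)$. The Harris inequality and Jensen's inequality give
\begin{align*}
\P(\HH_v(S)^c)\,\P(\HH_v(F)^c)&\le\E\big[e^{-\eta J(K_v,U^c)}\big]\le\E\big[e^{-\beta_0J(K_v,U^c)}\big]^{\eta/\beta_0}\\
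&=\P_{\beta_0}(\tau_v\nconn U^c)^{\eta/\beta_0}\le(\epsilon/4)^2 .
\end{align*}
The last inequality uses \eqref{eq:seed} and the finiteness of $U$. This proves \eqref{eq:dichotomy}.

Define
\[
W=\{v\in V:\P(\HH_v(S))\ge1-\epsilon/4\}.
\]
This set is determined by $F$, and $S\subseteq W\subseteq S\cup U$. Hence $W$ is finite and $J(W,W^c)\ge\Phi(S)$. By \eqref{eq:dichotomy}, every $v\notin W$ satisfies $\P(\HH_v(F))\ge1-\epsilon/4$.

\emph{Crossing the cut.} We make one trial for each $j=Li+1,\dots,L(i+1)$ in turn, until one succeeds. In trial $j$ we reveal $\zeta_j$ and look for an edge of $\zeta_j$ between $W\setminus D$ and $W^c\setminus D$. If there is one, we take the first in a fixed enumeration of the pairs, say $\{u,v\}$ with $u\in W$ and $v\notin W$. We then reveal $\sigma_u$ and $\sigma_v$, and add $u$ and $v$ to $D$. The trial succeeds if $u$ and $v$ are both seeds, in which case we call this edge of $\zeta_j$ the \textbf{bridge}.

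At all times $\#D\le2Lt$. By the choice of $c_1$,
\[
J(W\setminus D,W^c\setminus D)\ge\Phi(S)-2Lt\|J\|\ge Lt/\eta.
\]
So the number of edges of $\zeta_j$ that we can choose from is Poisson with mean at least $1$. Given the earlier trials, each trial thus succeeds with probability at least $(1-e^{-1})q^2\ge q^2/2$. We find a bridge with probability at least $1-\epsilon/2$.

\emph{Gaining an edge to $S$.} We say that step $i+1$ succeeds if a bridge $\{u,v\}$ is found and $\HH_u(S)\cap\HH_v(F)$ occurs. The trials do not involve $\omega$ or $\xi$. Since $u\in W$ and $v\notin W$, the event $\HH_u(S)\cap\HH_v(F)$ has probability at least $1-\epsilon/2$ given the trials. So the step succeeds with probability at least $1-\epsilon$.

To decide whether it succeeds, we explore $K_u$ and $K_v$, which reveals $\omega$ on the pairs inside $U$ that meet $K_u\cup K_v$. We also reveal $\xi$ on the pairs between $K_u\cup K_v$ and $S\cup F$. On success we replace $F$ by $F'=F\cup K_u\cup K_v$. None of the pairs just revealed meets $U\setminus F'$, except for pairs of $\omega$ with one endpoint in $F'$. Hence (c) holds for $i+1$.

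We check (a). As $u$ and $v$ are seeds, each of $K_u$ and $K_v$ is either empty or connected in $\overline\omega$. We have $v\notin S$, because $v\notin W$. So either $v\in F$, or $v\in K_v$ and $\HH_v(F)$ provides an edge of $\sigma_v$ or $\xi$ from $K_v$ to $F$. If $K_u$ is non-empty, it contains $u$ and the bridge joins it to $v$. Thus (a) holds for $F'$.

We check (b). We have $u\notin F$, because $u\in W$. If $u\in S$, the bridge is an edge between $S$ and $F'$. It lies in a layer $\zeta_j$ with $Li<j\le L(i+1)$, so it has not been counted before. If $u\in U$, then $\HH_u(S)$ provides an edge of $\sigma_u$ or $\xi$ between $S$ and $K_u$. It has not been counted before, because $K_u\cap F=\varnothing$. Thus (b) holds for $i+1$, and the proof is complete.
\end{proof}

\subsection{From edges to weight}
For a finite set $S$, let $I(S)$ be the union of the infinite clusters of the configuration restricted to $V\setminus S$, and let $\Psi(S)=J(S,I(S))$. It matters below that the constant $a$ does not depend on $\epsilon$.

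\begin{lemma}\label{lem:weight}
Let $\beta_1$, $\epsilon$ and $c_1$ be as in Proposition \ref{prop:contacts}, and let $a=1/(4e\beta_1)$. Then for all finite $S$ and all integers $1\le t\le c_1\Phi(S)$,
\[
\P_{\beta_1}\big(\Psi(S)\ge at\big)\ge\tfrac12(1-\epsilon)^t.
\]
\end{lemma}

\begin{proof}
Given the configuration on $V\setminus S$, the variable $Q_\Lambda(S)$ is Poisson with mean $\beta_1J(S,I_\Lambda(S))$. A Poisson variable of mean at most $\beta_1at$ is at least $t$ with probability at most $(\beta_1at)^t/t!\le4^{-t}$. As $\epsilon\le1/2$, Proposition \ref{prop:contacts} gives
\[
\P_{\beta_1}\big(J(S,I_\Lambda(S))\ge at\big)\ge(1-\epsilon)^t-4^{-t}\ge\tfrac12(1-\epsilon)^t.
\]
Let $\Lambda$ increase to $V$. The sets $I_\Lambda(S)$ decrease to $I(S)$. Since $J(S,V)<\infty$, the weights $J(S,I_\Lambda(S))$ decrease to $\Psi(S)$, and the bound passes to the limit.
\end{proof}

\subsection{Proof of the upper bounds}
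\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Closing all pairs between a finite set $W\supseteq S$ and its complement shows that $\P_\beta(S\nconn\infty)\ge e^{-\beta\Phi(S)}$. For the upper bounds we prove that, for all $\beta\geq\beta_*$, all finite non-empty $S$ and all $x\ge0$,
\begin{equation}\label{eq:goal}
\pi:=\P_\beta\big(\#K(S)<\infty,\ \Phi(K(S))\ge x\big)\le e^{-c\beta x}.
\end{equation}
Taking $x=\Phi(S)$ gives one bound of the theorem, and taking $S=\{o\}$ and $x=\Phi(k)$ gives the other.

Let $\beta_1=(\beta_c+\beta_*)/2$ and $a=1/(4e\beta_1)$. Choose $\epsilon\in(0,1/2]$ with $(1-\epsilon)^{-1}\le e^{a(\beta_*-\beta_1)/2}$, and let $c_1$ be given by Proposition \ref{prop:contacts}. Suppose first that $x\ge1/c_1$, and put $t=\lfloor c_1x\rfloor\ge c_1x/2$.

Write the configuration as $\omega_1+\omega_2$, where $\omega_1$ and $\omega_2$ are independent layers of intensities $\beta_1J$ and $(\beta-\beta_1)J$. Let $I$ be the union of the infinite clusters of $\omega_1$, and let $K(S)$ refer to $\omega_1+\omega_2$. Following \cite{Hut23,DERST26}, we estimate in two ways the probability of
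\[
\EE=\{\#K(S)<\infty,\ J(K(S),I)\ge at\}.
\]

For finite $A$, the event $\{K(S)=A\}$ depends only on the pairs meeting $A$. On this event $J(A,I)$ equals $\Psi(A)$ computed in $\omega_1$, which depends only on the other pairs. Summing over finite $A$ with $\Phi(A)\ge x$ and using Lemma \ref{lem:weight}, we get
\[
\P(\EE)\ge\tfrac12(1-\epsilon)^t\,\pi.
\]

Next, reveal $\omega_1$, and then reveal $\omega_2$ on the pairs inside $V\setminus I$. This determines the set $M$ of vertices joined to $S\setminus I$ by a path of $\omega_1+\omega_2$ inside $V\setminus I$. On $\EE$ we have $K(S)=M$. So $J(M,I)\ge at$, and $\omega_2$ has no edge between $M$ and $I$. These pairs of $\omega_2$ have not been revealed, and hence
\[
\P(\EE)\le e^{-(\beta-\beta_1)at}.
\]

Combine the two estimates with the choice of $\epsilon$ and with $\beta-\beta_1\ge(1-\beta_1/\beta_*)\beta$. We obtain
\[
\pi\le2e^{-(\beta-\beta_1)at/2}\le2e^{-c_2\beta x}
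\]
for some $c_2=c_2(\beta_*,G,J)>0$. This proves \eqref{eq:goal} with $c=c_2/2$ for all $x\ge x_0:=\max\{1/c_1,\ 2\log2/(c_2\beta_*)\}$.

For $x<x_0$, note that the configuration contains $\lfloor\beta/\beta_*\rfloor$ independent layers of intensity $\beta_*J$. Hence
\[
\pi\le1-\theta(\beta)\le(1-\theta(\beta_*))^{\lfloor\beta/\beta_*\rfloor}\le e^{-\theta(\beta_*)\beta/(2\beta_*)}.
\]
This gives \eqref{eq:goal} after decreasing $c$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:size}]
The kernel is admissible by Lemma \ref{lem:tail}. By Proposition \ref{prop:iso}, we have $\Phi(k)\ge c\phi(k)$ and $\Phi(S)\ge\Phi(\#S)\ge c\phi(\#S)$. Both bounds now follow from Theorem \ref{thm:sharp}.
\end{proof}

\end{document}
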